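\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dn}{d_{\rm o}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The nonlocal Harnack inequality in the Heisenberg group\\ without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality with tail of Palatucci and Piccinini for weak solutions to fractional $p$-subLaplace equations in the Heisenberg group. The proof covers every $s\in(0,1)$, every $p>1$, every homogeneous norm and every bounded right-hand side. It consists in comparing the solution with two explicit functions of the Kor\'anyi norm, one from above and one from below. It uses no iteration, no covering argument and no Sobolev, Poincar\'e, Caccioppoli or logarithmic inequality. Neither boundedness nor continuity of the solution has to be known in advance.

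\medskip
\noindent{\bf Keywords} Harnack inequality $\cdot$ Heisenberg group $\cdot$ fractional $p$-subLaplacian $\cdot$ barriers

\noindent{\bf Mathematics Subject Classification} 35B45 $\cdot$ 35B51 $\cdot$ 35R03 $\cdot$ 35R11 $\cdot$ 47G20
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded domain in the Heisenberg group $\Hn$, let $s\in(0,1)$ and $p>1$, and let $g\in W^{s,p}(\Hn)$. This paper is about the weak solutions to
\begin{equation}\label{problem}
\begin{cases}
\cL u=f & \text{in }\Omega,\\
u=g & \text{in }\Hn\smallsetminus\Omega,
\end{cases}
\end{equation}
where $f=f(\cdot,u)$ is bounded and
\[
\cL u(\xi)=P.V.\int_{\Hn}\frac{|u(\xi)-u(\eta)|^{p-2}\big(u(\xi)-u(\eta)\big)}{\dn(\eta^{-1}\circ\xi)^{Q+sp}}\dd\eta .
\]
Here $Q=2n+2$, and $\dn$ is any homogeneous norm; definitions are given in Section~\ref{sec_prel}. For $p=2$ and $\dn$ equal to the Kor\'anyi norm $\|\cdot\|$, the operator is a multiple of the conformally invariant fractional subLaplacian.

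A solution which is nonnegative only in a ball need not satisfy the classical Harnack inequality, as Kassmann showed for the Euclidean fractional Laplacian; see~\cite{Kas11}. The necessary correction is measured by the \emph{nonlocal tail} of~\cite{DKP14}, which in $\Hn$ takes the form
\[
\Tail(u;\xi_0,R):=\left(R^{sp}\int_{\Hn\smallsetminus B_R(\xi_0)}\frac{|u(\eta)|^{p-1}}{\|\eta^{-1}\circ\xi_0\|^{Q+sp}}\dd\eta\right)^{\frac1{p-1}}.
\]
Our aim is a simple proof of the following result of Palatucci and Piccinini~\cite[Theorem~1.1]{PP22}, who state it for $6r\le R$. Suprema and infima are essential ones, and $u_\pm:=\max\{\pm u,0\}$.

\begin{theorem}[{\bfseries Nonlocal Harnack inequality}]\label{thm_harnack}
Let $s\in(0,1)$ and $p\in(1,\infty)$. Suppose that $u\in W^{s,p}(\Hn)$ is a weak solution to~\eqref{problem} and that $u\ge0$ in $B_R(\xi_0)\subset\Omega$. If $0<4r\le R$, then
\begin{equation}\label{harnack}
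\sup_{B_r(\xi_0)}u\le c\inf_{B_r(\xi_0)}u+c\Big(\frac rR\Big)^{\frac{sp}{p-1}}\Tail(u_-;\xi_0,R)+c\,r^{\frac{sp}{p-1}}\|f\|_{L^\infty(B_R(\xi_0))}^{\frac1{p-1}},
\end{equation}
with $c$ depending only on $n,s,p$ and the constant $\Lambda$ in~\eqref{Lambda}.
\end{theorem}

We split the theorem into two halves, stated at unit scale for balls $B_r:=B_r(0)$. Put
\begin{equation}\label{TF}
m(\eta):=(1+\|\eta\|)^{-Q-sp},\qquad T_\pm:=\int_{\Hn}u_\pm^{p-1}\,m\dd\eta,\qquad F:=\|f\|_{L^\infty(B_1)}.
\end{equation}
By H\"older's inequality, $T_\pm$ are finite when $u\in L^p(\Hn)$.

\begin{theorem}[{\bfseries Estimate from above}]\label{thm_sub}
If $u\in W^{s,p}(\Hn)$ is a weak subsolution to $\cL u=f$ in $B_2$, then
\[
\sup_{B_{1/2}}u_+^{p-1}\le c\,(T_++F),\qquad c=c(n,s,p,\Lambda).
\]
\end{theorem}

\begin{theorem}[{\bfseries Estimate from below}]\label{thm_super}
If $u\in W^{s,p}(\Hn)$ is a weak supersolution to $\cL u=f$ in $B_2$, and $u\ge0$ in $B_2$, then
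\[
T_+\le c\,\Big(\inf_{B_{1/2}}u^{p-1}+T_-+F\Big),\qquad c=c(n,s,p,\Lambda).
\]
\end{theorem}

The proofs of~\eqref{harnack} and of its Euclidean analogue for general $p$ that we know of all rest on the De Giorgi--Moser theory. The one in~\cite{PP22} follows Di Castro, Kuusi and Palatucci~\cite{DKP14}. It combines a logarithmic estimate, the Poincar\'e and Sobolev inequalities, a De Giorgi iteration with separate cases $sp<Q$ and $sp\ge Q$, the Krylov--Safonov covering lemma, a tail estimate, the local boundedness theorem of~\cite{MPPP23}, and a final absorption lemma. Fang and Zhang~\cite{FZ} treat equations with general growth in $\Hn$. In $\mathbb R^n$, Cozzi~\cite{Coz17} dispenses with the logarithmic estimate by using fractional De Giorgi classes. Prasad's recent work on parabolic equations~\cite{Pra26} yields the Euclidean elliptic inequality for $p>2$ through comparison arguments and the same quantities $T_\pm$. It takes local boundedness, a modulus of continuity and a De Giorgi lemma as inputs.

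Our argument is closer to the theory of equations in non-divergence form. The division into two halves is the one used for continuous viscosity solutions of uniformly elliptic nonlocal equations by Ros-Oton and Serra~\cite[Section~2]{RS19}, and our proof of Theorem~\ref{thm_super} adapts their touching argument. The other half is due in that setting to Caffarelli and Silvestre~\cite{CS11}, from whom we take the idea of a barrier that blows up at the boundary of a ball. For the Euclidean fractional $p$-Laplacian, Iannizzotto, Mosconi and Squassina~\cite{IMS16} already proved a weak Harnack inequality by barriers.

With $p'=p/(p-1)$, we compare $u$ in $B_1$ with multiples of
\[
\big(1-\|\xi\|^{p'}\big)^{-\gamma}\qquad\text{and}\qquad 1-\|\xi\|^{p'}.
\]
There are two obstacles. First, a weak solution is not known to be continuous or even bounded, so there is no touching point. We use instead the whole set where $u$ crosses the barrier, on which we evaluate a truncated operator on the minimum, or maximum, of $u$ and the barrier (Lemma~\ref{lem_comp}). Second, for $p\le2/(2-s)$ the operator can be infinite on a smooth function where the horizontal gradient vanishes, and for the Kor\'anyi norm this gradient vanishes on the entire vertical axis. Lemma~\ref{lem_barrier} shows that $\|\xi\|^{p'}$ is nevertheless a barrier, by one computation valid for all $p>1$.

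\medskip
{\it Scope of the method}. We use that the kernel is left invariant, as it is in~\eqref{problem}, so the general measurable kernels of~\cite{DKP14,Coz17,Pra26} are not covered. Nor do we address the further results of~\cite{PP22}, on weak Harnack inequalities with exponents above $p-1$ and on the limit $s\to1$.

\medskip
{\it In summary}. Theorem~\ref{thm_harnack} follows in full generality from two lemmas, both proved below. The equation is tested once for each half, and no result from regularity theory is invoked.

\medskip
{\it Plan of the paper}. Section~\ref{sec_prel} fixes the notation. Section~\ref{sec_tools} contains the two lemmas, and Section~\ref{sec_proofs} the proofs of the theorems.

\section{Preliminaries}\label{sec_prel}

The letter $c$ denotes a positive constant which depends only on $n,s,p,\Lambda$ and may vary between occurrences. Numbered constants have the same dependence and stay fixed.

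\subsection{The Heisenberg group}

We identify $\Hn$ with $\mathbb C^n\times\mathbb R$. For $\xi=(z,t)$ and $h=(\zeta,\tau)$, the group law and the dilations are
\[
\xi\circ h=\big(z+\zeta,\ t+\tau+2\Im(z\cdot\bar\zeta)\big),\qquad \Phi_\sigma(\xi)=(\sigma z,\sigma^2t),
\]
where $z\cdot\bar\zeta=\sum_j z_j\bar\zeta_j$. Thus $h^{-1}=-h$. Lebesgue measure is invariant under group translations, and $\Phi_\sigma$ multiplies it by $\sigma^Q$. The Kor\'anyi norm is
\[
\|\xi\|:=(|z|^4+t^2)^{1/4}=|W(\xi)|^{1/2},\qquad\text{where } W(\xi):=|z|^2+it,
\]
and $B_r(\xi_0):=\{\xi:\|\xi_0^{-1}\circ\xi\|<r\}$. The group law gives the classical identity
\begin{equation}\label{W}
W(\xi\circ h)=W(\xi)+2z\cdot\bar\zeta+W(h),
\end{equation}
and taking absolute values gives $\|\xi\circ h\|\le\|\xi\|+\|h\|$.

A homogeneous norm is a continuous function $\dn\ge0$ which vanishes only at the origin and satisfies $\dn(\Phi_\sigma\xi)=\sigma\dn(\xi)$ for $\sigma>0$. It need not be symmetric. By compactness there is $\Lambda\ge1$ with
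\begin{equation}\label{Lambda}
\Lambda^{-1}\|\xi\|\le\dn(\xi)\le\Lambda\|\xi\|.
\end{equation}

\subsection{The fractional framework}

The space $W^{s,p}(\Hn)$ consists of the functions $u\in L^p(\Hn)$ with
\[
[u]^p:=\int_{\Hn}\int_{\Hn}\frac{|u(\xi)-u(\xi\circ h)|^p}{\|h\|^{Q+sp}}\dd h\dd\xi<\infty,
\]
and $W_0^{s,p}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. Any $w\in W^{s,p}(\Hn)$ which vanishes outside $B_1$ lies in $W_0^{s,p}(B_2)$. Indeed, left translations act continuously on $W^{s,p}(\Hn)$, so the mollifications $\int\varphi_j(\eta)\,w(\eta^{-1}\circ\,\cdot\,)\dd\eta$ converge to $w$.

We write $J(x):=|x|^{p-2}x$, an odd increasing function, and
\[
\cE(u,w):=\int_{\Hn}\int_{\Hn}\frac{J\big(u(\xi)-u(\eta)\big)\big(w(\xi)-w(\eta)\big)}{\dn(\eta^{-1}\circ\xi)^{Q+sp}}\dd\xi\dd\eta .
\]

\begin{defn}
A function $u\in W^{s,p}(\Hn)$ is a \emph{weak subsolution} to $\cL u=f$ in $\Omega$ if $\cE(u,w)\le\int f w\dd\xi$ for all nonnegative $w\in W_0^{s,p}(\Omega)$. It is a \emph{weak supersolution} if the opposite inequality holds. It is a \emph{weak solution} to~\eqref{problem} if it is both and $u-g\in W_0^{s,p}(\Omega)$.
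\end{defn}

Here and in all norms, $f$ stands for the function $\xi\mapsto f(\xi,u(\xi))$. The datum $g$ will play no role.

The kernel $K(h):=\dn(h)^{-Q-sp}+\dn(-h)^{-Q-sp}$ is even and comparable to $\|h\|^{-Q-sp}$. For $\eps\in(0,1)$ set
\[
\cL_\eps v(\xi):=\int_{\|h\|>\eps}J\big(v(\xi)-v(\xi\circ h)\big)K(h)\dd h,
\]
and let $\cE_\eps$ be defined like $\cE$, with the integral restricted to $\|\eta^{-1}\circ\xi\|>\eps$. Exchanging $\xi$ and $\eta$ in the term containing $w(\eta)$ gives
\begin{equation}\label{parts}
\cE_\eps(v,w)=\int_{\Hn}w\,\cL_\eps v\dd\xi\qquad\text{for all }v,w\in L^p(\Hn).
\end{equation}
The integrals converge absolutely by H\"older's inequality, because $K$ is integrable on $\{\|h\|>\eps\}$.

\subsection{Elementary inequalities}

By considering the cases $y\le x/2$ and $y>x/2$, one sees that
\begin{equation}\label{J}
J(x-y)\ge2^{1-p}x^{p-1}-2y^{p-1}\qquad\text{for } x,y\ge0.
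\end{equation}
Next, let $\xi\in B_1$ and $0<\rho\le1$. Since $\|h\|\le1+\|\xi\circ h\|\le2+\|h\|$, the weight in~\eqref{TF} satisfies
\begin{equation}\label{Km}
K(h)\ge c^{-1}m(\xi\circ h)\ \ \text{for } h\ne0,\qquad K(h)\le c\,\rho^{-Q-sp}\,m(\xi\circ h)\ \ \text{for }\|h\|\ge\rho.
\end{equation}

\section{Comparison and barriers in the Heisenberg group}\label{sec_tools}

The first lemma replaces the evaluation of the equation at a touching point. Its proof is the usual monotonicity argument for the comparison principle, as in~\cite[Lemma~9]{LL14}, applied to the truncated forms.

\begin{lemma}[{\bfseries Comparison}]\label{lem_comp}
Let $u$ be a weak subsolution to $\cL u=f$ in $B_2$. Let $v\in L^p(\Hn)$ satisfy $v\le u$ in $\Hn$ and $v=u$ outside $B_1$, and assume that $w:=\min\{u-v,1\}\in W^{s,p}(\Hn)$. Suppose that there is a number $F'>F$ such that, for all sufficiently small $\eps$,
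\[
\cL_\eps v\ge F'\quad\text{a.e. in }\{v<u\}.
\]
Then $v=u$ almost everywhere.
\end{lemma}

\begin{proof}
If $w(\xi)>w(\eta)$, then $u(\xi)-u(\eta)>v(\xi)-v(\eta)$. Since $J$ is increasing, it follows that $\cE_\eps(v,w)\le\cE_\eps(u,w)$. By~\eqref{parts}, $F'\int w\le\cE_\eps(u,w)$. Letting $\eps\to0$ by dominated convergence, and testing the equation with $w$, we get
\[
F'\int w\dd\xi\le\cE(u,w)\le F\int w\dd\xi .
\]
Hence $w=0$.
\end{proof}

Both barriers are functions of $P(\xi):=\|\xi\|^{p'}$. For a given $\xi\in B_1$, we write
\[
D(h):=P(\xi\circ h)-P(\xi).
\]
By the triangle inequality, with $c_0:=p'2^{p'-1}>1$,
\begin{equation}\label{lip}
|D(h)|\le c_0\|h\|\qquad\text{for }\|h\|\le1.
\end{equation}
In the next lemma we subtract a linear function and average over directions, as Korvenp\"a\"a, Kuusi and Lindgren do in $\mathbb R^n$~\cite[Section~3]{KKL19}, and Mukherjee and Tewary in $\Hn$~\cite[Section~2]{MT26}. Our linear function includes the vertical variable, which makes the estimate uniform up to the vertical axis. The term $\lambda D^2$ will allow us to compose $P$ with a convex function.

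\begin{lemma}[{\bfseries Barrier estimate}]\label{lem_barrier}
Let $\xi\in B_1$, $\lambda\ge1$ and $0<\eps<\rho\le1/\lambda$. Then
\[
\int_{\eps<\|h\|<\rho}J\big(D+\lambda D^2\big)K\dd h\le c\,\lambda\,\rho^{p-sp}.
\]
\end{lemma}

\begin{proof}
It suffices to bound by $c\lambda\sigma^{p-sp}$ the integral over a shell $S=\{\sigma'<\|h\|<\sigma\}$ with $\sigma/2\le\sigma'<\sigma\le1/\lambda$, and then to sum over $\sigma=2^{-j}\rho$.

If $\sigma\ge\|\xi\|$, then $|D|\le(2\sigma)^{p'}$ and $\lambda|D|\le c_0$ on $S$. So $J(D+\lambda D^2)\le c\sigma^p$, and the bound follows from $\int_SK\le c\sigma^{-sp}$.

Now let $\sigma<\|\xi\|$. Write $\xi=(z,t)$, $h=(\zeta,\tau)$ and $W=W(\xi)$, and set
\[
\omega(h):=\frac{2z\cdot\bar\zeta+|\zeta|^2+i\tau}{W},\qquad
\ell(h):=\Re\frac{2z\cdot\bar\zeta+i\tau}{W}.
\]
By~\eqref{W}, $D=P(\xi)\big(|1+\omega|^{p'/2}-1\big)$. The linear form $h\mapsto\ell(\Phi_\sigma h)$ on $\mathbb R^{2n+1}$ has Euclidean norm
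\[
a=\sqrt{4a_1^2+a_2^2}>0,\qquad\text{where}\quad a_1:=\frac{\sigma|z|}{|W|},\quad a_2:=\frac{\sigma^2|t|}{|W|^2}.
\]
Both $a_1$ and $a_2$ are at most $\sigma/\|\xi\|<1$, so $a\le3\sigma/\|\xi\|\le 3$. From $|W|\le|z|^2+|t|$ we get $\sigma^2/|W|\le a_1^2+a_2$. Therefore, on $S$,
\[
|\omega|\le2a_1+\frac{\sigma^2}{|W|}\le3a,\qquad \Re\omega-\ell=\frac{|z|^2|\zeta|^2}{|W|^2}\le a^2.
\]
For complex $\omega$ with $|\omega|\le9$ we have $\big||1+\omega|^{p'/2}-1-\frac{p'}2\Re\omega\big|\le c|\omega|^2$, by Taylor's formula near $0$ and by boundedness elsewhere. Hence $|D|\le cP(\xi)a$ and
\begin{equation}\label{taylor}
D+\lambda D^2\le\frac{p'}2P(\xi)\,(\ell+a\theta)\quad\text{on }S,\qquad\text{with }\ \theta:=c\,\big(1+\lambda P(\xi)\big)a.
\end{equation}
Note that $\theta\le c\lambda a$. Also $\theta\le c$, because $P(\xi)a\le\|\xi\|a\le3\sigma\le3/\lambda$.

Since $J(\ell)$ is odd and $K$ is even, $\int_SJ(\ell)K\dd h=0$. The difference $J(\ell+a\theta)-J(\ell)$ is nonnegative, so in its integral we may replace $K$ by $c\sigma^{-Q-sp}$ and enlarge the domain. We substitute $h=\Phi_\sigma h'$ and choose Euclidean orthonormal coordinates for $h'$ in which $\ell=ax$, with $x$ the first coordinate. The new domain lies in the cube $[-2,2]^{2n+1}$, and so
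\begin{align*}
\int_SJ(\ell+a\theta)K\dd h&\le c\,\sigma^{-sp}a^{p-1}\int_{-2}^2\big(J(x+\theta)-J(x)\big)\dd x\\
&=c\,\sigma^{-sp}a^{p-1}\,\frac{|2+\theta|^p-|2-\theta|^p}{p}\ \le\ c\,\sigma^{-sp}a^{p-1}\theta\ \le\ c\,\lambda\,\sigma^{-sp}a^p.
\end{align*}
As $P(\xi)^{p-1}a^p=(\|\xi\|a)^p\le(3\sigma)^p$, the required bound follows from~\eqref{taylor}.
\end{proof}

\section{Proof of the Harnack estimate with tail}\label{sec_proofs}

\subsection{Proof of Theorem~\ref{thm_sub}}

Let $M>0$, and define
\[
\gamma:=\max\Big\{\frac Q{p-1},\frac s{1-s}\Big\},\qquad d:=1-P,\qquad
\psi:=\begin{cases}Md^{-\gamma}&\text{in }B_1,\\+\infty&\text{elsewhere.}\end{cases}
\]
We shall apply Lemma~\ref{lem_comp} to $v:=\min\{u,\psi\}$. Note that $|v|\le|u|$ and that $A:=\{v<u\}=\{u>\psi\}\subset B_1$. When written without an argument, $d$ and $\psi$ are evaluated at $\xi$.

Fix $c_1\ge2c_0$ such that $(1-x)^{-\gamma}-1\le\gamma(x+c_1x^2)$ for $|x|\le1/2$. Let $\xi\in B_1$ and $\lambda:=c_1/d\ge1$. If $\|h\|\le1/\lambda$, then $|D|\le d/2$ by~\eqref{lip}, and $d(\xi\circ h)=d-D$. Taking $x=D/d$ gives
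\begin{equation}\label{psi}
\psi(\xi\circ h)-\psi(\xi)\le\frac{\gamma\psi}{d}\,\big(D+\lambda D^2\big)\le cMd^{-\gamma-1}\|h\|\qquad\text{for }\|h\|\le d/c_1.
\end{equation}

We first check that $w=\min\{(u-\psi)_+,1\}$ belongs to $W^{s,p}(\Hn)$. If $w(\xi)>w(\xi\circ h)$, then $\xi\in A$ and
\[
w(\xi)-w(\xi\circ h)\le|u(\xi)-u(\xi\circ h)|+\min\big\{1,\ (c_1+cM)\,d^{-\gamma-1}\|h\|\big\}.
\]
For $\|h\|\le d/c_1$ this follows from~\eqref{psi} and $0\le w\le1$, and for larger $h$ the minimum equals~$1$. By scaling, $\int\min\{1,b\|h\|\}^p\|h\|^{-Q-sp}\dd h=c\,b^{sp}$ for $b>0$. Hence, by symmetry,
\[
[w]^p\le c\,[u]^p+c\,(1+M)^{sp}\int_Ad^{-(\gamma+1)sp}\dd\xi .
\]
This is finite, because $(\gamma+1)s\le\gamma$ and $d^{-\gamma p}\le(u/M)^p$ on $A$.

Now fix $\xi\in A$, so that $v(\xi)=\psi(\xi)$. We split $\cL_\eps v(\xi)$ at the radius $\rho:=\max\{\eps,\delta d\}\le1$, where $\delta\in(0,1/c_1]$ is to be chosen. The inner region is empty unless $\rho=\delta d$. In that case we use $v\le\psi$, the first inequality in~\eqref{psi}, and Lemma~\ref{lem_barrier}. In either case,
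\[
\int_{\eps<\|h\|<\rho}J\big(v(\xi)-v(\xi\circ h)\big)K\dd h\ \ge\ -c\,\delta^p\,\psi^{p-1}\rho^{-sp}.
\]
In the outer region we use $v\le u_+$, together with~\eqref{J} and~\eqref{Km}:
\[
\int_{\|h\|>\rho}J\big(v(\xi)-v(\xi\circ h)\big)K\dd h\ \ge\ c^{-1}\psi^{p-1}\rho^{-sp}-c\,\rho^{-Q-sp}\,T_+ .
\]
Fix $\delta=\delta(n,s,p,\Lambda)$ so small that half of the positive term absorbs the inner contribution. Since $\rho^{-Q}\le\delta^{-Q}d^{-\gamma(p-1)}$, we obtain
\[
\cL_\eps v(\xi)\ge\rho^{-sp}d^{-\gamma(p-1)}\big(c_2^{-1}M^{p-1}-c_2T_+\big)\qquad\text{for all }\xi\in A,\ \eps\in(0,1).
\]
The factor in front of the bracket is at least $1$. Thus Lemma~\ref{lem_comp} applies whenever $M^{p-1}>c_2(c_2T_++F)$, and it yields $u\le\psi$. As $d>1/2$ in $B_{1/2}$, we conclude that $u\le2^\gamma M$ there for every such $M$. \qed

\subsection{Proof of Theorem~\ref{thm_super}}

Take any $\mu>2\inf_{B_{1/2}}u$, and define
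\[
\phi:=\mu(1-P),\qquad v:=\begin{cases}\max\{u,\phi\}&\text{in }B_1,\\ u&\text{elsewhere.}\end{cases}
\]
Since $\phi>\mu/2$ in $B_{1/2}$, the set $A:=\{v>u\}\subset B_1$ has positive measure. Since $u\ge0$ in $B_2$, we have $v\ge\phi$ in $B_2$ and $v-u=(\phi_+-u_+)_+$ in $\Hn$. The function $\phi_+$ is Lipschitz for the Kor\'anyi distance and compactly supported, so $v-u$ and $\min\{v-u,1\}$ belong to $W^{s,p}(\Hn)$.

Fix $\xi\in A$, so that $v(\xi)=\phi(\xi)\le\mu$, and set
\[
G(h):=J\big(v(\xi\circ h)-v(\xi)\big)+\mu^{p-1}J\big(D(h)\big)\chi_{B_1}(h).
\]
Because $J(D)\le J(D+D^2)$, Lemma~\ref{lem_barrier} with $\lambda=\rho=1$ gives
\[
\cL_\eps(-v)(\xi)\ge\int_{\|h\|>\eps}GK\dd h-c\,\mu^{p-1}.
\]
For $h\in B_1$ we have $v(\xi\circ h)-v(\xi)\ge\phi(\xi\circ h)-\phi(\xi)=-\mu D(h)$, so $G\ge0$ in $B_1$. For all $h$, the inequalities $v\ge u$ and $v(\xi)\le\mu$, together with~\eqref{J} and~\eqref{lip}, give
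\[
G(h)\ge2^{1-p}u_+^{p-1}(\xi\circ h)-c\,\big(u_-^{p-1}(\xi\circ h)+\mu^{p-1}\big).
\]
We apply the lower bound in~\eqref{Km} to $G_+K$. We apply the upper bound, with $\rho=1$, to $G_-K$, which vanishes in $B_1$. This yields
\[
\int_{\|h\|>\eps}GK\dd h\ge c^{-1}\int_{\Hn\smallsetminus B_\eps(\xi)}u_+^{p-1}\,m\dd\eta-c\,\big(T_-+\mu^{p-1}\big).
\]
By absolute continuity, the last integral is at least $T_+/2$ for all small $\eps$, uniformly in $\xi$. For such $\eps$,
\[
\cL_\eps(-v)\ge c_3^{-1}T_+-c_3\big(T_-+\mu^{p-1}\big)\qquad\text{in }A.
\]
The function $-u$ is a weak subsolution with datum $-f$. If the right-hand side above exceeded $F$, then Lemma~\ref{lem_comp}, applied to $-u$ and $-v$, would show that $A$ is a null set. Hence
\[
T_+\le c\,\big(\mu^{p-1}+T_-+F\big),
\]
and we let $\mu$ decrease to $2\inf_{B_{1/2}}u$. \qed

\subsection{Proof of Theorem~\ref{thm_harnack}}

The function $\tilde u(\xi):=u(\xi_0\circ\Phi_{2r}\xi)$ is nonnegative in $B_{R/(2r)}\supset B_2$. It is both a weak subsolution and a weak supersolution in $B_2$ for the same operator, with datum $(2r)^{sp}f(\xi_0\circ\Phi_{2r}\,\cdot\,)$. By a change of variables, its quantities~\eqref{TF} satisfy
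\[
T_-\le\Big(\frac{2r}R\Big)^{sp}\Tail(u_-;\xi_0,R)^{p-1},\qquad F\le(2r)^{sp}\|f\|_{L^\infty(B_R(\xi_0))}.
\]
Theorems~\ref{thm_sub} and~\ref{thm_super}, applied to $\tilde u$, give
\[
\sup_{B_r(\xi_0)}u^{p-1}\le c\,(T_++F)\le c\,\Big(\inf_{B_r(\xi_0)}u^{p-1}+T_-+F\Big).
\]
Raising this to the power $1/(p-1)$ proves~\eqref{harnack}. \qed

\begin{thebibliography}{99}

\bibitem{CS11} L. Caffarelli, L. Silvestre: The Evans--Krylov theorem for nonlocal fully nonlinear equations. {\it Ann. of Math.} {\bf 174} (2011), 1163--1187.

\bibitem{Coz17} M. Cozzi: Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes. {\it J. Funct. Anal.} {\bf 272} (2017), 4762--4837.

\bibitem{DKP14} A. Di Castro, T. Kuusi, G. Palatucci: Nonlocal Harnack inequalities. {\it J. Funct. Anal.} {\bf 267} (2014), 1807--1836.

\bibitem{FZ} Y. Fang, C. Zhang: Regularity theory for nonlocal equations with general growth in the Heisenberg group. arXiv:2307.01743 (2023).

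\bibitem{IMS16} A. Iannizzotto, S. Mosconi, M. Squassina: Global H\"older regularity for the fractional $p$-Laplacian. {\it Rev. Mat. Iberoam.} {\bf 32} (2016), 1353--1392.

\bibitem{Kas11} M. Kassmann: A new formulation of Harnack's inequality for nonlocal operators. {\it C. R. Math. Acad. Sci. Paris} {\bf 349} (2011), 637--640.

\bibitem{KKL19} J. Korvenp\"a\"a, T. Kuusi, E. Lindgren: Equivalence of solutions to fractional $p$-Laplace type equations. {\it J. Math. Pures Appl.} {\bf 132} (2019), 1--26.

\bibitem{LL14} E. Lindgren, P. Lindqvist: Fractional eigenvalues. {\it Calc. Var. Partial Differential Equations} {\bf 49} (2014), 795--826.

\bibitem{MPPP23} M. Manfredini, G. Palatucci, M. Piccinini, S. Polidoro: H\"older continuity and boundedness estimates for nonlinear fractional equations in the Heisenberg group. {\it J. Geom. Anal.} {\bf 33} (2023), Art.~77.

\bibitem{MT26} D. Mukherjee, V. Tewary: Equivalence of weak and viscosity solutions for nonlocal $p$-Laplace type equations on the Heisenberg group. arXiv:2607.03122 (2026).

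\bibitem{PP22} G. Palatucci, M. Piccinini: Nonlocal Harnack inequalities in the Heisenberg group. {\it Calc. Var. Partial Differential Equations} {\bf 61} (2022), Art.~185; arXiv:2207.04051.

\bibitem{Pra26} H. Prasad: Harnack inequality for parabolic fractional $p$-Laplace equations. arXiv:2609.15694 (2026).

\bibitem{RS19} X. Ros-Oton, J. Serra: The boundary Harnack principle for nonlocal elliptic operators in non-divergence form. {\it Potential Anal.} {\bf 51} (2019), 315--331.

\end{thebibliography}

\end{document}
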